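\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{The number of exact covering systems\\ and a characterization of finite-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated residually finite group has at most exponentially many partitions into $k$ cosets if and only if it is finite-by-nilpotent. In that case the same is true of exact covers of any fixed multiplicity. We deduce that the number of exact $m$-covers of the integers has a finite growth rate for every $m$, prove a ratio limit theorem for $m=1$, and show that the growth rate for partitions of $\bbZ^d$ is $d^{\Theta(d)}$.
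\end{abstract}

\maketitle

\section{Introduction}
\label{sect1}

An {\em exact covering system} (ECS) of the integers is a partition of $\bbZ$ into finitely many residue classes. An example with $13$ classes is
\begin{align*}
x&\equiv 2,4 \pmod 6, & x&\equiv 1,3,7,9 \pmod{10},\\
x&\equiv 0 \pmod{15}, & x&\equiv 5,6,12,18,24,25 \pmod{30}.
\end{align*}
Covering systems go back to Erd\H{o}s \cite{e50}, and two extensions of the exact case have long been studied. One can ask that every integer be covered exactly $m$ times, as Porubsk\'y \cite{p76} did. One can also replace residue classes by cosets in another group, as in the conjecture of Herzog and Sch\"onheim \cite{hs74} and the work of Feldman, Propp and Robins \cite{fpr11} on $\bbZ^d$.

How many such systems are there? Erd\H{o}s \cite{e52} asked this for minimal covering systems, whose classes may overlap. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{bbmst} showed that the number of these with $k$ classes is
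\begin{equation}\label{bbmst}
\exp\big((c+o(1))\,k^{3/2}(\log k)^{-1/2}\big)
\end{equation}
for an explicit $c>0$. Goulden, Granville, Richmond and Shallit \cite{ggrs} counted the {\em natural} ECS, those produced from $\bbZ$ by repeatedly splitting one class into classes of equal modulus. Their number is asymptotic to a constant times $\gamma^k k^{-3/2}$, where $\gamma=5.48745\ldots$. The example above is not natural, and Problem~3 of \cite{ggrs} asks about the number of all ECS. We know of no upper bound for this number in the literature that improves on \eqref{bbmst}.

We consider the question for all finitely generated groups. A {\em system} in a group $G$ is a finite multiset of left cosets of subgroups of finite index. Its {\em size} is its number of members, and its {\em covering function} sends $g\in G$ to the number of members containing $g$. It is an {\em exact $m$-cover} if this function is the constant $m$, and an ECS if $m=1$. Let $b_k^{(m)}(G)$ be the number of exact $m$-covers of size $k$, and put $b_k(G)=b^{(1)}_k(G)$. These numbers depend only on the residually finite group $G/R(G)$, where $R(G)$ is the intersection of the subgroups of finite index. A group is {\em finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient.

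Our main result says exactly when the growth is at most exponential.

\begin{theorem}\label{main}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that $b_k(G)\le C^k$ for all $k$.
\item For each $m\ge1$ there is a constant $C_m$ such that, for all $k$, every $w\colon G\to\{0,\ldots,m\}$ is the covering function of at most $C_m^k$ systems of size $k$.
\item The group $G/R(G)$ is finite-by-nilpotent.
\end{enumerate}
\end{theorem}

\begin{remark}\label{dihedral}
A nilpotent subgroup of finite index is not enough. In the dihedral group of order $2k$, any rotation and any reflection together form a coset. So the infinite dihedral group, which contains $\bbZ$ with index $2$, has $b_k\ge k!$.
\end{remark}

For the integers, we can also identify the best constant in (b) and prove that consecutive ratios converge.

\begin{theorem}\label{integers}
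For each $m\ge1$ the limit $\beta_m=\lim_{k\to\infty} b_k^{(m)}(\bbZ)^{1/k}$ exists and is finite. Every $w\colon\bbZ\to\{0,\ldots,m\}$ is the covering function of at most $\beta_m^k$ systems of size $k$. Moreover,
\[ \lim_{k\to\infty}\frac{b_{k+1}(\bbZ)}{b_k(\bbZ)}=\beta_1 . \]
\end{theorem}

For lattices, we find the order of the logarithm of the growth rate.

\begin{theorem}\label{lattices}
The limit $\beta(\bbZ^d)=\lim_{k\to\infty} b_k(\bbZ^d)^{1/k}$ exists and is finite. As $d\to\infty$,
\[ d^{(1-o(1))d}\le \beta(\bbZ^d)\le d^{(2+o(1))d}. \]
\end{theorem}

\begin{remark}
Theorem~\ref{integers} shows that the growth rate in Problem~3 of \cite{ggrs} is finite. We do not obtain an asymptotic formula for $b_k(\bbZ)$, nor a useful numerical upper bound for $\beta_1$.
\end{remark}

All the upper bounds rest on one counting theorem for arbitrary families of sets. It is stated in Section~\ref{sect2} and proved in Section~\ref{sect3}. Section~\ref{sect4} studies groups with few ECS, and Section~\ref{sect5} completes the proof of Theorem~\ref{main}. Theorems~\ref{integers} and~\ref{lattices} are proved in Section~\ref{sect6}. We list open problems in Section~\ref{sect7} and discuss the sources of our methods in Section~\ref{sect8}.

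\section{Basic notation and definitions for systems of sets}
\label{sect2}

\subsection{The overlap exponent}

Let $\sF$ be a family of nonempty subsets of a finite set $X$. A {\em system} from $\sF$ is a finite multiset of members of $\sF$, with size and covering function defined as before. For $B,K\in\sF$ put
\[ s(B,K)=\frac{\max(|B|,|K|)}{|B\cap K|}\in[1,\infty]. \]
For a positive integer $D$, we say that $\sF$ has {\em overlap exponent at most $D$} if
\begin{equation}\label{overlap}
\#\{K\in\sF : s(B,K)\le s\}\le (2s)^D\qquad\text{for all } B\in\sF,\ s\ge1 .
\end{equation}

\begin{theorem}\label{count}
If $\sF$ has overlap exponent at most $D$, then every $w\colon X\to\{0,\ldots,m\}$ is the covering function of at most
\[ \big(D^D(28m)^{9mD}\big)^k \]
systems of size $k$ from $\sF$.
\end{theorem}

The bound does not depend on $|X|$, on the sizes of the sets, or on the number of sets through a point.

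\subsection{Cosets in finite-by-nilpotent groups}

If cosets $B=gH$ and $K=g'H'$ in a finite group meet, then $s(B,K)$ is the larger of $[H:H\cap H']$ and $[H':H\cap H']$.

\begin{proposition}\label{nilp}
Let $G$ be finitely generated and finite-by-nilpotent. There is a $D$ such that, in every finite quotient of $G$, the family of all left cosets has overlap exponent at most $D$. For $G=\bbZ^d$ we can take $D=2d+3$.
\end{proposition}

\begin{proof}
Let $F$ be a finite normal subgroup such that $G/F$ is nilpotent of class at most $c$. As $G/F$ is polycyclic, there is an $r$ such that each of its subgroups is generated by $r$ elements. Let $Q$ be a finite quotient of $G$, and use bars for images modulo the image of $F$.

The group $\bar Q$ is the direct product of its Sylow subgroups. So if one subgroup of $\bar Q$ has index $n$ in another, they are joined by a chain in which each term is normal of prime index in the next, with the primes in nondecreasing order.

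A downward step of index $p$ can be made in at most $p^r$ ways. An upward step of index $p$ from $J$ is a choice of a subgroup of order $p$ in $N_{\bar Q}(J)/J$. The elements of order $p$ in this group generate a subgroup whose lower central factors are elementary abelian of rank at most $r$, so there are at most $p^{cr}$ choices. Thus a subgroup of $\bar Q$ contains at most $n^r$ subgroups with index $n$, and is contained with index $n$ in at most $n^{cr}$ subgroups.

Now fix $B=gH$ in $Q$, and let $K=g'H'$ satisfy $s(B,K)\le s$. Then $\bar H\cap\bar H'$ has index at most $s$ in both $\bar H$ and $\bar H'$, which leaves at most $s^{r+1}s^{cr+1}$ choices for $\bar H'$. The preimage of $\bar H'$ in $Q$ is generated by $r+|F|$ elements, and $H'$ has index at most $|F|$ in it. So $\bar H'$ determines $H'$ up to $\kappa$ choices, where $\kappa$ depends only on $r$ and $|F|$, and $\kappa=1$ if $F$ is trivial. Finally, at most $s$ cosets of $H'$ meet $B$. The number of $K$ is therefore at most $\kappa s^{r+cr+3}$.
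\end{proof}

\section{Revealing a random system}
\label{sect3}

In this section we prove Theorem~\ref{count}. Fix $\sF$, $D$, $m$, $w$ and $k$. Let $N$ be the number of systems to be counted, and assume $N,k\ge1$.

\subsection{A product formula}

Choose one of the $N$ systems uniformly at random and call it $T$. Reveal each member $B$ of $T$ at an independent exponential time of rate $|B|$, treating repeated members separately. Let $B_1,\ldots,B_k$ be the members in the order revealed, at times $t_1<\cdots<t_k$. The {\em history} at time $t$ is the list of pairs $(t_i,B_i)$ with $t_i<t$. The other members are {\em hidden} at time $t$.

Let $w_t$ be the covering function of the hidden members. It is determined by the history, because $w$ is fixed. For $K\in\sF$, let $\omega_t(K)$ be the conditional expectation, given the history, of the number of hidden copies of $K$. Then
\begin{equation}\label{marginal}
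\sum_{K\ni x}\omega_t(K)=w_t(x)\le m\qquad (x\in X).
\end{equation}
Given the history, a copy of $K$ is revealed at rate $|K|\omega_t(K)$. So if $f(t,K)\ge0$ is determined by $t$, $K$ and the history at time $t$, then
\begin{equation}\label{rate}
\bbE\sum_{i=1}^k f(t_i,B_i)=\int_0^\infty \bbE\sum_{K\in\sF}|K|\,\omega_t(K)\,f(t,K)\,dt .
\end{equation}

\begin{lemma}\label{product}
Almost surely, $N\le m^k\prod_{i=1}^k \omega_{t_i}(B_i)^{-1}$.
\end{lemma}

\begin{proof}
For each of the $N$ systems $S$, let $Z_j(S)$ be the number of ways to select, in order, distinct members of $S$ equal to $B_1,\ldots,B_j$. Given $T=S$, the density of the history $(t_1,B_1),\ldots,(t_j,B_j)$ at time $t$ is
\[ Z_j(S)\,|B_1|\cdots|B_j|\,\exp\Big(-\int_0^t\sum_{x\in X}w_u(x)\,du\Big). \]
Only the first factor depends on $S$. So the conditional probability of $T=S$ is $Z_j(S)/Z_j$, where $Z_j=\sum_S Z_j(S)$. It follows that $\omega_{t_i}(B_i)=Z_i/Z_{i-1}$, and the product of these is $Z_k/Z_0$. Here $Z_0=N$, and $Z_k=Z_k(T)\le m^k$ because no set occurs in $T$ more than $m$ times.
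\end{proof}

\subsection{Small factors are rare}

We now show that $\omega_{t_i}(B_i)$ is seldom small. The idea is to compare each candidate $K$ with the system $T$ itself. Candidates lying mostly in members of a very different size have little total weight, by \eqref{marginal}. Candidates spread over many members of similar size have probably been ruled out already. The remaining candidates overlap some member heavily, so they are few, by \eqref{overlap}.

For $y\ge2$ put
\[ \Lambda=2my^2(2y)^m,\qquad\qquad \vep(y)=\frac{1}{2y^3(2D\Lambda)^D}. \]

\begin{lemma}\label{rare}
The expected number of $i$ with $\omega_{t_i}(B_i)<\vep(y)$ is at most $7mk/y$.
\end{lemma}

\begin{proof}
At time $t$, call a set $K$ {\em small} if $t|K|<1/y$, {\em large} if $t|K|>y$, and {\em medium} otherwise. A given member of $T$ fails to be medium when it is revealed with probability at most $1/y+e^{-y}\le 2/y$. Such members contribute at most $2k/y$. By \eqref{rate}, the others contribute
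\begin{equation}\label{integral}
\int_0^\infty\bbE\sum_{\substack{K\text{ medium}\\ \omega_t(K)<\vep(y)}}|K|\,\omega_t(K)\,dt .
\end{equation}

Let $E_t$ be the union of all small members of $T$ and all hidden large members of $T$. Then
\[ \int_0^\infty\bbE|E_t|\,dt\le\bbE\sum_{B\in T}|B|\Big(\frac1{y|B|}+\int_{y/|B|}^\infty e^{-t|B|}\,dt\Big)\le\frac{2k}{y}. \]
By \eqref{marginal},
\[ \sum_{K:\,|K\cap E_t|>|K|/2}|K|\,\omega_t(K)\le 2\sum_{x\in E_t}w_t(x)\le 2m|E_t| . \]
So the sets with $|K\cap E_t|>|K|/2$ contribute at most $4mk/y$ to \eqref{integral}.

Call $K$ {\em viable} at time $t$ if it is medium, $|K\setminus E_t|\ge|K|/2$, and $w_t$ is positive everywhere on $K$. The last condition holds whenever $\omega_t(K)>0$. So the rest of \eqref{integral} is at most
\begin{equation}\label{viable}
\vep(y)\int_0^\infty\frac yt\;\bbE\,\#\{K\text{ viable at time }t\}\,dt .
\end{equation}
We claim that, for each $t$ and each medium $K$,
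\begin{equation}\label{claim}
\Pr(K\text{ is viable}\mid T)\le\sum_{\substack{B\in T\\ B\text{ medium}}}e^{-s(B,K)/\Lambda}.
\end{equation}

To prove this, condition also on the revealing times of the large members. This fixes $E_t$, and we may suppose $|K\setminus E_t|\ge|K|/2$. A point $x\notin E_t$ has $w_t(x)>0$ only if it lies in a hidden medium member. So we may also suppose that every point of $K\setminus E_t$ lies in a medium member.

Let $B$ be a medium member for which $|B\cap K|$ is greatest. Choose points of $K\setminus E_t$ one at a time, so that no two lie in a common medium member. Each choice uses up at most $m|B\cap K|$ points of $K$. Since $|B|\le y^2|K|$, the number of points we can choose is at least
\[ \frac{|K|}{2m|B\cap K|}\ge\frac{s(B,K)}{2my^2}. \]
A medium member has been revealed with probability at least $1-e^{-1/y}\ge1/(2y)$. Hence $w_t$ vanishes at each chosen point with probability at least $(2y)^{-m}$, independently for different points. The probability that it vanishes at none of them is at most $e^{-s(B,K)/\Lambda}$. This proves \eqref{claim}.

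By \eqref{overlap}, for each $B$ we have
\[ \sum_{K\in\sF}e^{-s(B,K)/\Lambda}\le\int_0^\infty(2\Lambda u)^De^{-u}\,du\le(2D\Lambda)^D . \]
The integral of $dt/t$ over the times at which $B$ is medium is $2\log y$. So \eqref{viable} is at most
\[ \vep(y)\cdot k\cdot 2y\log y\cdot(2D\Lambda)^D\le k/y . \]
The three contributions add up to at most $(4m+3)k/y\le 7mk/y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Put $L(y)=\log(1/\vep(y))$ and $y_j=7m\cdot2^j$. The difference $\lambda=L(2y)-L(y)$ is positive and does not depend on $y$. So every real $v$ satisfies
\[ v\le L(y_0)+\lambda\,\#\{j\ge0: v>L(y_j)\}. \]
Apply this to $v=\log(1/\omega_{t_i}(B_i))$, sum over $i$, and take expectations. Lemmas~\ref{product} and~\ref{rare} give
\[ \frac{\log N}{k}\le\log m+L(y_0)+\lambda\sum_{j\ge0}2^{-j}=\log m+L(28m). \]
Therefore
\[ N^{1/k}\le 2m(28m)^3\big(4Dm\,2^m(28m)^{m+2}\big)^D\le D^D(28m)^{9mD}. \qedhere \]
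\end{proof}

\section{Groups with few exact covering systems}
\label{sect4}

\subsection{Subgroups of prime order}

We begin with a greedy construction.

\begin{lemma}\label{greedy}
Suppose a group of order $n$ has $\Delta\ge1$ subgroups of order $r$, and let $h$ be a positive integer with $h\le n/(2r^2)$. Then there are at least $\Delta^h$ sets of $h$ pairwise disjoint left cosets of size $r$.
\end{lemma}

\begin{proof}
There are $n\Delta/r$ such cosets, and each meets at most $r\Delta$ of them. If we choose $h$ disjoint ones in turn, there are always at least $n\Delta/(2r)\ge h\Delta$ choices. Now divide by $h!\le h^h$.
\end{proof}

An {\em upper section} of $G$ is a group $L/N$, where $N\trianglelefteq L$ are subgroups of a finite quotient of $G$. Call $G$ {\em sparse} if for each prime $p$ there is a number $\Delta_p$ such that no upper section has more than $\Delta_p$ subgroups of order $p$. Every quotient of a sparse group is sparse, with the same numbers $\Delta_p$.

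\begin{proposition}\label{sparse}
If $b_k(G)\le C^k$ for all $k$, then $G$ is sparse.
\end{proposition}

\begin{proof}
We may suppose $C\ge2$. Let $L/N$ be a section of a finite quotient $Q$, of order $n$ and with $\Delta\ge1$ subgroups of order $p$. If $n<2p^2$ then $\Delta<2p^2$.

Otherwise apply Lemma~\ref{greedy} with $h=\lfloor n/(2p^2)\rfloor\ge n/(4p^2)$, and complete each set of cosets to an ECS of $L/N$ by adding single points. Pull these back to $L$, and place a translate of one of them in each left coset of $L$ in $Q$, choosing independently. With $\ell=[Q:N]$, this gives at least $\Delta^{\ell/(4p^2)}$ different ECS of $G$, each of size at most $\ell$. Their number is at most $C+\cdots+C^\ell\le C^{2\ell}$. Hence $\Delta\le C^{8p^2}$.
\end{proof}

\begin{lemma}\label{action}
Let $G$ be sparse and let $p$ be a prime.
\begin{enumerate}[(a)]
\item Elementary abelian $p$-subgroups of upper sections of $G$, or of residually finite quotients of $G$, have order at most $1+(p-1)\Delta_p$.
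\item Let $q>\max(p,\Delta_p)$ be prime. If a $p$-element $g$ of an upper section normalizes an elementary abelian $q$-subgroup $V$, then $g$ centralizes $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), count elements of order $p$, and note that a finite subgroup of a residually finite group embeds in a finite quotient. If (b) fails, replace $g$ by a power so that $g^p$ centralizes $V$ but $g$ does not. The upper section $V\langle g\rangle/\langle g^p\rangle$ then has $[V:C_V(g)]\ge q>\Delta_p$ subgroups of order $p$.
\end{proof}

\subsection{Results quoted from the literature}

A finitely generated finite-by-nilpotent group has a nilpotent subgroup of finite index, namely the centralizer of the finite normal subgroup. So it is finitely presented and residually finite, and all its subgroups are finitely generated. We also use the following results.

\begin{enumerate}[(F1)]
\item (Baer and Hall; see \cite[\S14.5]{r96}.) A group is finite-by-nilpotent if and only if some finite term of its upper central series has finite index.
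\item (Hall \cite{h59}.) Finitely generated abelian-by-nilpotent groups are residually finite. If $A$ is a finitely generated module for a virtually polycyclic group, then $A\otimes\bbZ[1/M]$ is a free $\bbZ[1/M]$-module for some positive integer $M$.
\item (Siegel, Mahler and Lang; see \cite{l60}.) For a finite set $S$ of places of a number field, the equation $u+v=1$ has finitely many solutions in $S$-units.
\item (Feit and Thompson \cite{ft63}.) Finite groups of odd order are solvable.
\item (See \cite[\S9.3]{r96}.) If a finite group centralizes each of its chief factors of order divisible by the prime $q$, then it has a normal $q$-complement.
\item (Guralnick \cite{g89} and Lucchini \cite{l89}.) If every Sylow subgroup of a finite group is generated by $r$ elements, then the group is generated by $r+1$ elements.
\item (Mann and Segal \cite{ms90}.) Let $G$ be finitely generated and residually finite. If there is an $r$ such that every subgroup of every finite quotient of $G$ is generated by $r$ elements, then $G$ is virtually solvable.
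\end{enumerate}

\subsection{Virtually solvable groups}

\begin{proposition}\label{solvable}
A finitely generated, virtually solvable, sparse group is finite-by-nilpotent.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample. Since finitely generated finite-by-nilpotent groups are finitely presented, the normal subgroups of $G$ whose quotients are not finite-by-nilpotent are closed under unions of chains. By Zorn's lemma, we may assume that every proper quotient of $G$ is finite-by-nilpotent. Then $G$ has no nontrivial finite normal subgroup, and by (F1) its centre is trivial.

As $G$ is infinite and virtually solvable, it has a nontrivial abelian normal subgroup $A$, which we write additively. The quotient $G/A$ is virtually nilpotent, so $G$ is residually finite by (F2). For each prime $p$, the elements of $A$ killed by $p$ form a normal subgroup of $G$. It is finite by Lemma~\ref{action}(a), and hence trivial. So $A$ is torsion-free.

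Since $G/A$ is finitely presented, $A$ is a finitely generated $G/A$-module. Take $M$ as in (F2). For a prime $q\nmid M$, the reduction of the free module $A\otimes\bbZ[1/M]$ modulo $q$ is $A/qA$. This is a subgroup of the proper quotient $G/qA$, so it is finitely generated and hence finite. Thus $A\otimes\bbZ[1/M]\cong\bbZ[1/M]^n$ for some finite $n\ge1$.

If every element of $G$ acted unipotently on this module, Kolchin's theorem would give a nonzero fixed vector. A multiple of it would lie in $A$ and be central in $G$. So some $g\in G$ has an eigenvalue $\alpha\ne1$. It is an algebraic number, and a unit at every prime ideal not dividing $M$.

We claim that there is a prime $p$ dividing the multiplicative order of $\alpha$ modulo $\mathfrak q$ for infinitely many prime ideals $\mathfrak q$ of $\mathbb Q(\alpha)$. If $\alpha$ is a root of unity, any prime factor of its order will do. Otherwise the numbers $1+\alpha^{2^j}$ are distinct and nonzero. By (F3), infinitely many $\mathfrak q\nmid 2M$ divide one of them, and modulo each such $\mathfrak q$ the order of $\alpha$ is even.

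Hence there is a prime $q>\max(p,\Delta_p,M)$ such that $p$ divides the order of $g$ acting on $A/qA$. The group $G/qA$ is residually finite, so $A/qA$ embeds as a normal subgroup $V$ in a finite quotient of it. The $p$-part of the image of $g$ acts nontrivially on $V$. This contradicts Lemma~\ref{action}(b).
\end{proof}

\section{Proof of the main result}
\label{sect5}

It remains to remove the hypothesis of solvability.

\begin{theorem}\label{structure}
A finitely generated, residually finite, sparse group is finite-by-nilpotent.
\end{theorem}

\begin{proof}
Let $G$ be such a group, with lower central series $G=G_1\ge G_2\ge\cdots$. We use the same notation for the lower central series of its quotients.

\smallskip
{\em Step 1: some factor $G_c/G_{c+1}$ is finite.} Otherwise $G$ has torsion-free nilpotent quotients $\Gamma$ of arbitrarily large Hirsch length. A maximal abelian normal subgroup $A\cong\bbZ^a$ of $\Gamma$ is its own centralizer. So $\Gamma/A$ is a unipotent subgroup of $\mathrm{GL}_a(\bbZ)$, and the Hirsch length of $\Gamma$ is at most $a(a+1)/2$. But $\Gamma/2A$ is residually finite and contains $(\bbZ/2\bbZ)^a$, so $a$ is bounded by Lemma~\ref{action}(a). This is a contradiction.

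\smallskip
Fix such a $c$ and put $e=|G_c/G_{c+1}|$. By Proposition~\ref{solvable}, the solvable group $G/[G_c,G_c]$ has a normal subgroup of some finite order $f$ with nilpotent quotient. Let $\pi$ be the set of primes dividing $2ef$.

\smallskip
{\em Step 2: every finite quotient $Q$ of $G$ of order prime to $2ef$ has $Q_c=1$.} We use induction on $|Q|$, and suppose $Q\ne1$. By (F4), a minimal normal subgroup $V$ of $Q$ is abelian. By induction $Q_c\le V$, so $Q$ is a quotient of $G/[G_c,G_c]$. Since $|Q|$ is prime to $f$, the group $Q$ is nilpotent. Since $|Q|$ is prime to $e$, we have $Q_c=Q_{c+1}$. Hence $Q_c=1$.

\smallskip
Now let $Q$ be any finite quotient of $G$. Let $L$ be the normal subgroup generated by all $p$-elements of $Q$ with $p\in\pi$. By Step~2, $Q/L$ is a quotient of $G/G_c$. Let $q_0$ be the largest of the numbers $p$ and $\Delta_p$ with $p\in\pi$.

\smallskip
{\em Step 3: no prime $q>q_0$ divides $|L|$.} A nonabelian simple section of $L$ contains an involution, by (F4). It acts faithfully by conjugation on its set of involutions, which has at most $\Delta_2$ elements. So its order is prime to $q$.

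Therefore every chief factor of $L$ of order divisible by $q$ is an elementary abelian $q$-group. By Lemma~\ref{action}(b) it is centralized by the generators of $L$, and so by $L$. By (F5), $L$ has a normal $q$-complement. This complement contains all the generators of $L$, so it equals $L$.

\smallskip
{\em Step 4: conclusion.} For $q>q_0$, each $q$-subgroup of $Q$ embeds in $Q/L$. It is thus a section of the polycyclic group $G/G_c$, and needs boundedly many generators. For the finitely many primes $q\le q_0$, the same follows from Lemma~\ref{action}(a) and the Burnside basis theorem. These bounds do not depend on $Q$. By (F6) and (F7), $G$ is virtually solvable, and Proposition~\ref{solvable} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may replace $G$ by $G/R(G)$. Clearly (b) implies (a). By Proposition~\ref{sparse} and Theorem~\ref{structure}, (a) implies (c).

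Assume (c), and take $D$ from Proposition~\ref{nilp}. Any finite collection of systems of size $k$ with covering function $w$ is pulled back from a single finite quotient of $G$. Theorem~\ref{count} bounds the size of this collection, so (b) holds with $C_m=D^D(28m)^{9mD}$.
\end{proof}

\section{Asymptotic growth for the integers and for lattices}
\label{sect6}

The group $\bbZ^d$ has a subgroup of index $2$ isomorphic to itself. Placing one exact $m$-cover in each of its two cosets shows that
\begin{equation}\label{super}
b^{(m)}_k(\bbZ^d)\ge\sum_{i+j=k}b^{(m)}_i(\bbZ^d)\,b^{(m)}_j(\bbZ^d).
\end{equation}
These numbers are positive for $k\ge m$. So the limits $\beta_m$ and $\beta(\bbZ^d)$ exist by Fekete's lemma, and they are finite by Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{integers}]
We first bound the number of systems with a given covering function. Fix $0<x<1/\beta_m$ and a positive integer $N$. For $w\colon\bbZ/N\bbZ\to\{0,\ldots,m\}$, let $F(w)$ be the sum of $x^{|T|}$ over all systems $T$ in $\bbZ/N\bbZ$ with covering function $w$. We show that $F(w)\le1$, by induction on the least period $n$ of $w$.

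Suppose $w$ is a constant $j$. If $j=0$ then $F(w)=1$. If $j\ge1$, the sum $\sigma=\sum_k b_k^{(j)}(\bbZ)x^k$ is finite, since $b_k^{(j)}(\bbZ)\le b^{(m)}_{k+m-j}(\bbZ)$. By \eqref{super} we have $\sigma\ge\sigma^2$, so $F(w)\le\sigma\le1$.

Suppose $n>1$, and let $p^a$ exactly divide $n$, with $p$ prime and $a\ge1$. Using the Chinese remainder theorem, write the $p$-component of each $z\in\bbZ/N\bbZ$ in base $p$. For $0\le i<p$, let $X_i$ be the set of $z$ whose digit in the place $p^{a-1}$ is $i$, and let $\phi_i(z)$ be the result of changing that digit to $i$. Then $w\circ\phi_i$ has period $n/p$.

Call a residue class {\em fine} if $p^a$ divides its modulus, and {\em coarse} otherwise. Membership of a coarse class does not depend on the chosen digit. Each fine class lies in a single $X_i$, and $\phi_j$ maps $X_i$ onto $X_j$ by a translation. For a system $U$ of coarse classes with covering function $u$, let $f_i(U)$ be the sum of $x^{|T|}$ over the systems $T$ of fine classes in $X_i$ whose covering function on $X_i$ is $w-u$. Then
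\[ F(w)=\sum_U x^{|U|}\prod_{i=0}^{p-1}f_i(U),\qquad\qquad F(w\circ\phi_i)=\sum_U x^{|U|}f_i(U)^p . \]
H\"older's inequality gives $F(w)\le\prod_iF(w\circ\phi_i)^{1/p}\le1$, completing the induction.

So at most $x^{-k}$ systems of size $k$ with moduli dividing $N$ have covering function $w$. Since $N$ and $x<1/\beta_m$ are arbitrary, the bound $\beta_m^k$ follows.

We turn to the ratios. Write $b_k=b_k(\bbZ)$ and $r_k=b_{k-1}/b_k$. A {\em twin pair} consists of two classes $a$ and $a+n$ modulo $2n$. A class belongs to at most one twin pair. Splitting classes into twin pairs is therefore a bijection from the ECS of size $k-j$ with $j$ marked classes to the ECS of size $k$ with $j$ marked twin pairs. If $Y$ is the number of twin pairs in a uniformly random ECS of size $k\ge4$, the cases $j=1,2$ give
\[ \bbE Y=(k-1)r_k,\qquad\qquad \bbE\big(Y(Y-1)\big)=(k-2)(k-3)r_kr_{k-1}. \]
From $\bbE(Y^2)\ge(\bbE Y)^2$ we obtain $r_k\le r_{k-1}+1/(k-1)$. Hence, for $\delta>0$,
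\begin{equation}\label{slow}
r_\ell\le r_k+\delta\qquad\text{whenever } 4\le k\le \ell\le(1+\delta)k .
\end{equation}

Since $\log b_k=k\log\beta_1+o(k)$, the geometric mean of $r_\ell$ over $k<\ell\le(1+\delta)k$ tends to $1/\beta_1$. So does the geometric mean over $k/(1+\delta)<\ell\le k$. By \eqref{slow}, the first mean is at most $r_k+\delta$ and the second is at least $r_k-\delta$. As $\delta$ is arbitrary, $r_k\to1/\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattices}]
The upper bound is Theorem~\ref{count} with $m=1$ and $D=2d+3$.

For the lower bound let $d$ be large, and choose $r=2^j$ with $d/(2\log d)<r\le d/\log d$. The space $\bbF_2^d$ has at least $2^{j(d-j)}=r^{d-j}$ subgroups of order $r$. Put $h=2^d/(2r^2)$. By Lemma~\ref{greedy}, there are at least $r^{(d-j)h}$ sets of $h$ disjoint cosets of size $r$. The number of possible unions is at most $\binom{2^d}{hr}\le(2er)^{hr}$. So some set $V\subseteq\bbF_2^d$ has at least $\theta^h$ partitions into $h$ cosets, where
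\[ \theta=r^{d-j}(2er)^{-r}=d^{(1-o(1))d}. \]

For odd $M$, the group $\bbF_2^d\times\bbZ/M\bbZ$ is a quotient of $\bbZ^d$. Partition each of the $M$ sets $V\times\{i\}$ independently in one of these ways, and add the coset $\{v\}\times\bbZ/M\bbZ$ for each $v\notin V$. This gives at least $\theta^{Mh}$ ECS of size $Mh+2^d-hr$. Letting $M\to\infty$ shows that $\beta(\bbZ^d)\ge\theta$.
\end{proof}

\begin{remark}
Call an ECS of $\bbZ^d$ natural if it arises by repeatedly splitting a coset into the cosets of one sublattice. It suffices to use splits of prime index. Such a system of size $k$ is described by one of at most $6^k$ ordered trees with $k$ leaves, together with one of at most $p^d\le2^{d(p-1)}$ sublattices at each vertex with $p$ children. So the natural systems have growth rate at most $6\cdot2^d$. By Theorem~\ref{lattices}, in high dimension they account for a vanishing fraction even of $\log\beta(\bbZ^d)$.
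\end{remark}

\section{Open Problems}
\label{sect7}

\begin{problem}
Is $b_k(\bbZ)\sim c\,\beta_1^k k^{-3/2}$ for some $c>0$? It is noted in \cite{ggrs} that the growth rate of all ECS exceeds $\gamma$. How large is $\beta_1-\gamma$?
\end{problem}

\begin{problem}
The sequence $\beta_m$ is nondecreasing, and Theorem~\ref{count} gives $\log\beta_m=O(m\log 2m)$. Is it bounded?
\end{problem}

\begin{problem}
Suppose a finitely generated group $G$ fails the conditions of Theorem~\ref{main}. Must there be a $c>0$ such that $b_k(G)\ge k^{ck}$ for infinitely many $k$, as in Remark~\ref{dihedral}?
\end{problem}

\section{Comments}
\label{sect8}

Counting by revealing a random object in a random order goes back to Radhakrishnan \cite{r97}, and was applied to designs by Linial and Luria \cite{ll13}. Those arguments bound the number of choices still available at each step. Here the sets have very different sizes and that number can be huge. We deal with this by revealing sets at a rate equal to their size, and by using \eqref{marginal} to discard candidates according to their weight. Comparing a sample with its own conditional distribution also underlies the proof of the spread lemma in \cite{mnsz}.

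Counts of the kind in Proposition~\ref{nilp} are studied for unipotent groups, under the name of commensurability growth, by Bou-Rabee and Studenmund \cite{bs18}. The route through bounded rank in Section~\ref{sect5} follows the characterization of polynomial subgroup growth by Lubotzky, Mann and Segal \cite{lms93}. The quoted results (F6) and (F7) depend on the classification of finite simple groups. They are used only to show that (a) implies (c) in Theorem~\ref{main}.

The use of H\"older's inequality in Section~\ref{sect6} is a form of the chessboard estimate of statistical mechanics \cite{fils}. The ratio argument is modelled on Kesten's for self-avoiding walks \cite{k63}. The device of joining uncovered points across parallel layers is used for subcube partitions in \cite{sp26}.

\begin{thebibliography}{BBMST24}

\bibitem[BBMST24]{bbmst}
P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and M. Tiba,
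{\em The structure and number of Erd\H{o}s covering systems},
J. Eur. Math. Soc. \textbf{26} (2024), 75--109.

\bibitem[BS18]{bs18}
K. Bou-Rabee and D. Studenmund,
{\em Arithmetic lattices in unipotent algebraic groups}, arXiv:1804.04973.

\bibitem[E50]{e50}
P. Erd\H{o}s,
{\em On integers of the form $2^k+p$ and some related problems},
Summa Brasil. Math. \textbf{2} (1950), 113--123.

\bibitem[E52]{e52}
P. Erd\H{o}s,
{\em On a problem concerning congruence systems} (in Hungarian),
Mat. Lapok \textbf{3} (1952), 122--128.

\bibitem[FT63]{ft63}
W. Feit and J. G. Thompson,
{\em Solvability of groups of odd order},
Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem[FPR11]{fpr11}
D. Feldman, J. Propp, and S. Robins,
{\em Tiling lattices with sublattices, I},
Discrete Comput. Geom. \textbf{46} (2011), 184--186.

\bibitem[FILS78]{fils}
J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon,
{\em Phase transitions and reflection positivity, I},
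Comm. Math. Phys. \textbf{62} (1978), 1--34.

\bibitem[GGRS17]{ggrs}
I. P. Goulden, A. Granville, L. B. Richmond, and J. Shallit,
{\em Natural exact covering systems and the reversion of the M\"obius series}, arXiv:1711.04109.

\bibitem[G89]{g89}
R. M. Guralnick,
{\em On the number of generators of a finite group},
Arch. Math. \textbf{53} (1989), 521--523.

\bibitem[H59]{h59}
P. Hall,
{\em On the finiteness of certain soluble groups},
Proc. London Math. Soc. (3) \textbf{9} (1959), 595--622.

\bibitem[HS74]{hs74}
M. Herzog and J. Sch\"onheim,
{\em Research problem no.~9},
Canad. Math. Bull. \textbf{17} (1974), 150.

\bibitem[K63]{k63}
H. Kesten,
{\em On the number of self-avoiding walks},
J. Math. Phys. \textbf{4} (1963), 960--969.

\bibitem[L60]{l60}
S. Lang,
{\em Integral points on curves},
Publ. Math. IH\'ES \textbf{6} (1960), 27--43.

\bibitem[LL13]{ll13}
N. Linial and Z. Luria,
{\em An upper bound on the number of Steiner triple systems},
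Random Structures Algorithms \textbf{43} (2013), 399--406.

\bibitem[LMS93]{lms93}
A. Lubotzky, A. Mann, and D. Segal,
{\em Finitely generated groups of polynomial subgroup growth},
Israel J. Math. \textbf{82} (1993), 363--371.

\bibitem[L89]{l89}
A. Lucchini,
{\em A bound on the number of generators of a finite group},
Arch. Math. \textbf{53} (1989), 313--317.

\bibitem[MS90]{ms90}
A. Mann and D. Segal,
{\em Uniform finiteness conditions in residually finite groups},
Proc. London Math. Soc. (3) \textbf{61} (1990), 529--545.

\bibitem[MNSZ22]{mnsz}
E. Mossel, J. Niles-Weed, N. Sun, and I. Zadik,
{\em A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem[P76]{p76}
\v{S}. Porubsk\'y,
{\em On $m$ times covering systems of congruences},
Acta Arith. \textbf{29} (1976), 159--169.

\bibitem[R97]{r97}
J. Radhakrishnan,
{\em An entropy proof of Bregman's theorem},
J. Combin. Theory Ser. A \textbf{77} (1997), 161--164.

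\bibitem[R96]{r96}
D. J. S. Robinson,
{\em A Course in the Theory of Groups}, 2nd edition, Springer, 1996.

\bibitem[SP26]{sp26}
{\em On some problems of subcube partitions}, preprint, arXiv:2612.06977.

\end{thebibliography}

\end{document}
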